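# Exactly antibunched subnatural-linewidth fluorescence at finite photon flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** A narrow spectral filter normally spoils the antibunching of resonance fluorescence, and the known remedies restore it fully only as the photon flux goes to zero. Here we show that this trade-off can be removed. For every bandwidth $\kappa$ below the natural linewidth $\gamma$, we construct a continuously driven six-level emitter whose fluorescence has $g^{(2)}(0)=0$ exactly, both before and behind a Lorentzian filter of that bandwidth. For $\kappa\ll\gamma$, the transmitted flux is $\kappa/11$ and the rms linewidth is $\kappa/\sqrt8$. Further, we derive a necessary and sufficient condition for exact antibunching behind the filter. No finite-level emitter observed on a single transition can meet it, even with a local oscillator. We also prove that no stationary light with this property can deliver more than $5\kappa/32$ photons per unit time, so the construction is within a factor of 1.72 of the optimum.

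## 1. Introduction

The fluorescence of a single atom is perfectly antibunched when all its frequency components are collected [1]. A receiver such as a cavity or a quantum memory responds only within a bandwidth $\kappa$. It therefore adds up amplitudes emitted over a time $1/\kappa$, and photons emitted in succession can be registered together [2]. For a two-level emitter, antibunching is lost once $\kappa$ falls to the natural linewidth $\gamma$ [3–6].

Two routes lead to antibunched light of subnatural linewidth. López Carreño *et al.* [7] mix the fluorescence with a coherent field, which cancels the filtered two-photon amplitude to leading order in the drive. As they point out, the zero becomes exact only at vanishing drive. Zhang, Li and Liu [8] slow the emission cycle of a $\Lambda$ system with a metastable state, until the whole spectrum fits well inside the filter. The filtered correlation is then of order $(I/\kappa)^2$, where $I$ is the photon flux (Sec. 4B). In both routes, perfect purity requires zero flux.

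Later work has softened this trade-off. Khalid and Laussy [9] proposed a photon stream with a strict time gap, leaving its physical generation open, and multilevel cascades approximate such a gap by a power law [10]. New blockade mechanisms improve the purity and brightness of a nonlinear cavity [11,12]. Most recently, coherent shelving was shown to give such a cavity a flux that falls only as the cube root of the tolerated correlation [13]. To our knowledge, no emitter has been shown to remain exactly antibunched behind a filter of finite bandwidth at nonzero flux.

Here we construct such an emitter. We keep the slow pumping cycle of Ref. [8], but collect the light of two interfering transitions and give one metastable level the same lifetime as the filter. The filtered $g^{(2)}(0)$ then vanishes exactly, with no weak-drive expansion and no adiabatic elimination, while the flux remains a fixed fraction of $\kappa$. We also characterize the finite-level emitters that have this property, and bound the flux that any stationary source with this property can reach. All results are analytical.

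## 2. Exactly antibunched subnatural-linewidth photons

### A. Model of emitter and detector

In a rotating frame, the emitter obeys

$$\dot\rho=Q\rho+\rho Q^\dagger+\sum_kL_k\rho L_k^\dagger,\qquad Q=-iH-\tfrac12\sum_kL_k^\dagger L_k. \tag{1}$$

The collected field is $a=a_{\rm vac}+L$, where $L$ is a linear combination of the decay operators $L_k$. Its flux is $I_0=\langle L^\dagger L\rangle$.

The field passes a symmetric cavity of full width $\kappa$ and detuning $\Delta$ before reaching a Hanbury Brown–Twiss setup. Apart from vacuum terms, the transmitted field is $\sqrt\kappa A/2$, where

$$A(t)=\sqrt\kappa\int_0^\infty d\tau\,e^{-z\tau}a(t-\tau),\qquad z=\frac\kappa2+i\Delta,\qquad[A,A^\dagger]=1. \tag{2}$$

The transmitted flux and the filtered correlation are

$$I=\frac\kappa4\langle A^\dagger A\rangle,\qquad g_s^{(2)}(0)=\frac{\langle A^{\dagger2}A^2\rangle}{\langle A^\dagger A\rangle^2}. \tag{3}$$

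This correlation equals that of the weakly coupled sensor used in Ref. [8]; see Refs. [2,14]. In this section, $\Delta=0$.

Our emitter has four long-lived levels $|0\rangle,\dots,|3\rangle$ and two excited levels $|e_2\rangle,|e_3\rangle$. We write $\sigma_{jk}=|j\rangle\langle k|$ and $U=|e_2\rangle\langle2|+|e_3\rangle\langle3|$, so that $P_e=UU^\dagger$ projects on the excited levels. Coherent fields link the long-lived levels into a chain, and a laser excites the last two:

$$\begin{aligned}H&=H_g+W(U+U^\dagger),\qquad W=\tfrac12\sqrt{\kappa(\gamma-\kappa)},\\ H_g&=\frac\kappa4\,(\sigma_{10}+2\sigma_{21}+\sigma_{32})+\text{H.c.}\end{aligned}\tag{4}$$

Both excited levels have the natural linewidth $\gamma>\kappa$, i.e., $\sum_kL_k^\dagger L_k=\gamma P_e$, and neither decays to $|3\rangle$. We consider two versions of the decay.

The *plain emitter* decays as a $J=1/2\to J=1/2$ line, whose two $\pi$ transitions have opposite dipoles and interfere [15]. With $D=\sigma_{02}-\sigma_{13}$,

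$$L_\pi=\sqrt{\beta\gamma}\,DU^\dagger,\quad L_+=\sqrt{(1-\beta)\gamma}\,\sigma_{03}U^\dagger,\quad L_-=\sqrt{(1-\beta)\gamma}\,\sigma_{12}U^\dagger. \tag{5}$$

The $\pi$ fraction $\beta$ is $1/3$ in free space and approaches 1 under Purcell enhancement. We collect the $\pi$ light with efficiency $\eta$, so $L=\sqrt\eta L_\pi$.

In the *trimmed emitter*, the collected dipole receives a correction of relative size $\delta=\kappa/(\gamma-\kappa)$:

$$M=D+\delta K,\qquad K=\sigma_{13}+\tfrac i2(\sigma_{03}-\sigma_{12})+i\sigma_{23}. \tag{6}$$

With $m$ the largest singular value of $M$, the decay operators are

$$L_1=\frac{\sqrt\gamma}{m}MU^\dagger,\qquad L_j=|0\rangle\langle e_j|\,(\gamma P_e-L_1^\dagger L_1)^{1/2}\quad(j=2,3), \tag{7}$$

and $L=\sqrt\eta L_1$. The last two channels only complete the total decay rate to $\gamma$. Up to relative corrections $O(\kappa/\gamma)$, the trimmed emitter is the plain emitter with $\beta=1$.

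### B. Effective level system

For $\kappa\ll\gamma$, the excited levels can be eliminated (see Appendix A). Levels $|2\rangle$ and $|3\rangle$ then decay at the rate $4W^2/\gamma\simeq\kappa$. The emitter becomes a four-level chain with Hamiltonian $H_g$ and decay operators

$$\sqrt{\beta\kappa}\,D,\qquad\sqrt{(1-\beta)\kappa}\,\sigma_{03},\qquad\sqrt{(1-\beta)\kappa}\,\sigma_{12}. \tag{8}$$

The cycle thus runs at a rate comparable to $\kappa$, whereas the scheme of Ref. [8] needs a much slower cycle. The steady state gives

$$I=\frac{\eta\beta\kappa}{9+2\beta},\qquad\frac I{I_0}=\frac{10+4\beta}{19+2\beta}, \tag{9}$$

with relative corrections $O(\kappa/\gamma)$ for the six-level emitters. For $\eta=\beta=1$, the filter transmits two thirds of the fluorescence and $I=\kappa/11$.

### C. Spectral property

Let $S(\omega)$ be the transmitted spectrum, including its coherent part and normalized to $I$. The incident spectrum is $(1+4\omega^2/\kappa^2)S(\omega)$, and its integral is $I_0$. Hence the rms linewidth $\Delta\omega$, measured from the filter center, obeys

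$$\Delta\omega^2=\frac1I\int d\omega\,\omega^2S(\omega)=\frac{\kappa^2}4\Big(\frac{I_0}I-1\Big)\simeq\frac{\kappa^2}8\,\frac{9-2\beta}{5+2\beta}. \tag{10}$$

This gives $\Delta\omega<\kappa/2$ for every $\beta$, and $\Delta\omega=\kappa/\sqrt8$ for $\beta=1$. The rms width counts the spectral wings, so the light is subnatural as a whole. Its width can be lowered at will by scaling the fields in Eq. (4) together with the filter.

### D. Statistical property

Since $L^2=0$, the unfiltered fluorescence is perfectly antibunched. The effective chain shows why the filter preserves this property.

Level $|2\rangle$ feeds two amplitudes. The drive takes it to "level $|3\rangle$, filter empty", and emission takes it to "level $|0\rangle$, one photon in the filter". Both amplitudes decay at the rate $\kappa/2$, so they stay proportional. Before a second photon can join the first, the system must pass through "level $|1\rangle$, one photon in the filter". This state is reached from $|0\rangle$ by the drive and from $|3\rangle$ by emission, and the minus sign in $D$ makes the two paths cancel.

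The cancellation resembles unconventional photon blockade [16], but it holds to all orders in the drive and survives every quantum jump. By the result of Sec. 3, $A$ acts on the steady state of the chain as the emitter operator $4i\sqrt{\eta\beta}\,\sigma_{03}$. A count behind the filter therefore resets the emitter to $|0\rangle$, and the next count requires it to reach $|3\rangle$. For the chain, this yields

$$g_s^{(2)}(\tau)\le\frac{9+2\beta}{9216}\,(\kappa\tau)^6 \tag{11}$$

at every delay (the proof is in Appendix A). The dip is thus wide, with $g_s^{(2)}(\tau)<1.2\times10^{-3}$ throughout $|\tau|\le1/\kappa$.

### E. Detection response

We now keep all six levels. For the trimmed emitter, write $L=cMU^\dagger$. We prove in Appendix C that $A$ acts on the steady state as

$$X=\frac{4c}{\sqrt{\gamma-\kappa}}\Big[\sigma_{03}-\frac{\sqrt\delta}2\,(D+2i\sigma_{03})U^\dagger\Big]. \tag{12}$$

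Because $X^2=0$, we obtain our main result.

*For every $0<\kappa<\gamma$ and every efficiency $\eta>0$, the trimmed emitter has $I>0$ and*

$$g_s^{(n)}(0)=0\qquad\text{for all }n\ge2. \tag{13}$$

*Its transmitted flux is $I=(\eta\kappa/11)\,[1+O(\kappa/\gamma)]$.*

Omitting the trimming costs little in the subnatural regime. For the plain emitter, Appendix C proves that

$$g_s^{(2)}(0)\le\frac{5\eta\beta\gamma\kappa^3I_0}{2(\gamma-\kappa)(\gamma+\kappa)^2I^2}\le43\Big(\frac\kappa\gamma\Big)^2[1+O(\kappa/\gamma)]. \tag{14}$$

Its purity therefore improves as the line is narrowed, at a fixed value of $I/\kappa$.

## 3. General condition for exact antibunching behind a filter

Consider any finite-level emitter that obeys Eq. (1) with time-independent operators and has a unique steady state. We restrict all operators to the support of that state, which they leave invariant. We allow any filter detuning, let $L$ contain a constant that describes a local oscillator, and assume $I>0$.

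*Then $g_s^{(2)}(0)=0$ if and only if there is an emitter operator $X$ such that*

$$[X,Q]+zX=\sqrt\kappa\,L,\qquad[X,L_k]=0\ \text{ for all }k,\qquad X^2=0. \tag{15}$$

*In that case $A-X$ annihilates the joint steady state of emitter and filter.*

The proof is in Appendix B. The first relation says that $X$ evolves as the filter mode does, and the second says that quantum jumps do not disturb this agreement. The emitter must therefore contain a copy of the filter. A related matching of two cascaded systems underlies the coherent quantum absorber [17], where the joint state is pure and no light leaves. Here the state is mixed and the output is bright.

The condition has three consequences.

First, *a single transition never suffices*. If $L=c|a\rangle\langle e|+\alpha$ with $\langle e|a\rangle=0$, then $g_s^{(2)}(0)>0$ for every finite bandwidth, whatever the number of levels, the driving fields and the local oscillator $\alpha$ (Appendix B). This covers the homodyned two-level emitter [7], the $\Lambda$ and $F_g=1\to F_e=0$ schemes of Ref. [8], and cascades observed on one step [10]. No tuning of those schemes can yield Eq. (13).

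Second, *three levels are necessary and sufficient*. The smallest solution is the ladder

$$H=\Omega(\sigma_{10}+\sigma_{21})+\text{H.c.},\qquad L=\sqrt\kappa\,(\sigma_{01}-\sigma_{12}),\qquad X=\frac{i\kappa}\Omega\,\sigma_{02}, \tag{16}$$

with $L$ its only decay operator. It satisfies Eq. (15) at $\Delta=0$ for every drive strength. Since $L^2\neq0$, its light is perfectly antibunched only after the filter.

Third, *one emitter can serve several filters*. For any $n$ prescribed bandwidths and detunings, a chain of $2n+2$ levels is exactly antibunched behind each of them (Appendix F).

## 4. Single-photon emission rate

### A. Limit of the emission rate

Reference [8] argues from the uncertainty relation that the flux of single photons cannot exceed their linewidth. For the detector of Sec. 2A, a limit of this kind can be proved with an explicit constant.

*Every stationary field with $g_s^{(2)}(0)=0$ satisfies*

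$$I\le\frac5{32}\,\kappa. \tag{17}$$

Nothing is assumed about the source. Requiring at most one photon in the mode $A(t)$ at one instant would give only $I\le\kappa/4$. The stronger limit arises because the modes at nearby instants overlap, and each must be free of pairs (the proof is in Appendix D).

### B. Emission rates attained

We set $\eta=1$. For $\kappa\ll\gamma$, the trimmed emitter reaches $\kappa/11$, which is 58% of the limit. The ladder of Eq. (16) reaches $\kappa/(6+2\sqrt3)\approx0.106\kappa$, or 68% (Appendix F). The best possible flux therefore lies between $0.105\kappa$ and $0.157\kappa$. We have not determined its exact value.

For comparison, the $\Lambda$ emitter of Ref. [8] has a collected decay of rate $\gamma_2$ and a decay of rate $\gamma_1$ back to the pumped level. In its single-photon regime, optimizing its two drives at fixed flux gives, to leading order (Appendix E),

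$$g_s^{(2)}(0)\simeq27\Big(1+\frac{\gamma_1}{\gamma_2}\Big)\Big(\frac I\kappa\Big)^2. \tag{18}$$

Even for $\gamma_1=0$, a correlation of $10^{-4}$ limits its flux to $1.9\times10^{-3}\kappa$. The trimmed emitter is then 47 times brighter through the same filter. At a correlation of $10^{-6}$ it is about 470 times brighter, and the gain grows without bound as the tolerance is tightened.

## 5. Physical realization and discussion

The zero is an interference effect, so we first quantify two imperfections in the effective chain. One is a mismatched filter, $z=\kappa/2+\zeta$. The other is a dephasing operator $\sqrt{\gamma_d}\,\sigma_{33}$. To leading order they give, respectively (Appendix C),

$$g_s^{(2)}(0)\le4(9+2\beta)\frac{|\zeta|^2}{\kappa^2},\qquad g_s^{(2)}(0)\le(9+2\beta)\frac{\gamma_d}\kappa. \tag{19}$$

A return decay $|e_3\rangle\to|3\rangle$ with branching ratio $b$ acts as dephasing with $\gamma_d\simeq b\kappa$. This sensitivity is a cost of the scheme, since in the $\Lambda$ emitter the return decay only changes the prefactor of Eq. (18). Photon loss has no effect on the zero.

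The level structure of the plain emitter occurs in the even isotopes of Yb$^+$. There $|0\rangle,|1\rangle$ are the $S_{1/2}$ sublevels, $|e_2\rangle,|e_3\rangle$ are the $P_{1/2}$ sublevels, and $|2\rangle,|3\rangle$ are two sublevels of $D_{3/2}$. The total branching from $P_{1/2}$ to $D_{3/2}$ is about 0.5% [18], and a cavity on the $\pi$ line would lower it while raising $\beta$. The other two $D_{3/2}$ sublevels would have to be shifted out of resonance and repumped, which we have not modeled. Trimming additionally requires a weak channel $|e_3\rangle\to|2\rangle$ at the collected frequency, so it calls for an emitter with engineered decays.

Return decay is harmless when it acts equally on the two ends of the chain, because it then commutes with $X$. As an example, take a closed spin-1 ground level with a $\sigma^+$ laser and a transverse magnetic field, as in Ref. [8], but detune the laser far from resonance. In the effective-operator description [19], the three scattering channels are:

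- the $\pi$ channel, a combination of $F_+$ and $\{F_z,F_+\}$;
- the $\sigma^-$ channel, proportional to $F_+^2$;
- the elastic channel, which like the light shift is a combination of $1$, $F_z$ and $F_z^2$.

The terms $F_+$ and $F_z$ disappear at a zero of the vector polarizability. All channels then commute with $X\propto F_+^2$, and $[F_+^2,F_x]=\{F_z,F_+\}$. Within this description, the $\pi$ light satisfies Eq. (15) when the pumping rate out of $m=-1$ equals $\kappa$.

Metastable helium-4 has such a zero between its $2^3P_1$ and $2^3P_0$ lines. Across that interval, the elastic amplitude of $m=-1$ runs between two poles of opposite sign, while that of $m=+1$ stays finite. The remaining tensor light shift does not affect the antibunching, but it must be compensated to obtain a large flux.

## 6. Summary

We have shown that subnatural linewidth, exact antibunching behind a matched Lorentzian filter, and a photon flux comparable to the bandwidth can coexist in steady-state fluorescence. A six-level emitter achieves all three, with a flux that tends to $\kappa/11$, against a universal limit of $5\kappa/32$. For finite-level emitters, exact antibunching occurs precisely when an emitter operator with vanishing square reproduces the filter mode. This is impossible for light collected from a single transition, which explains why earlier subnatural sources had to give up flux to gain purity.

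## Appendix A: Effective motion equation and steady state

**Invariant subspaces.** We call a subspace invariant if $Q$ and all $L_k$ preserve it. The support of a steady state $\rho$ is invariant. Indeed, if $\rho v=0$, the expectation of Eq. (1) in $v$ gives $\rho L_k^\dagger v=0$, and applying Eq. (1) to $v$ then gives $\rho Q^\dagger v=0$. Conversely, every nonzero invariant subspace carries a steady state, obtained by time averaging.

Hence the support of a unique steady state contains no smaller nonzero invariant subspace. Also, if the whole space contains none, every steady state has full rank. The generator is then injective on traceless Hermitian matrices, since adding a suitable multiple of a null matrix to $\rho$ would give a steady state of lower rank.

The effective chain is of the latter type. Its $Q$ is tridiagonal with nonzero off-diagonal entries, so any nonzero invariant subspace contains a vector with a component along $|3\rangle$. Since $DQD=i\kappa\sigma_{03}/2$, the subspace contains $|0\rangle$. Repeated application of $Q$ then generates the whole space.

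**Elimination of the excited levels.** Let $\epsilon=\kappa/\gamma$. In any steady state of a six-level emitter, the excited–ground and excited–excited blocks obey

$$\tfrac\gamma2\rho_{eg}=-iW(U\rho_{gg}-\rho_{ee}U)+i\rho_{eg}H_g,\qquad\gamma\rho_{ee}=-iW(U\rho_{ge}-\rho_{eg}U^\dagger).$$

As $W/\gamma=O(\epsilon^{1/2})$, these give $\rho_{eg}=O(\epsilon^{1/2})$ and $\rho_{ee}=O(\epsilon)$. Substituting back,

$$\rho_{eg}=-\frac{2iW}\gamma U\rho_{gg}+O(\epsilon^{3/2}),\qquad\rho_{ee}=\epsilon\,U\rho_{gg}U^\dagger+O(\epsilon^2).$$

The equation for $\rho_{gg}$ becomes the stationary equation of the chain, with a remainder $O(\kappa\epsilon)$. By the injectivity just shown, $\rho_{gg}$ equals the steady state of the chain up to $O(\epsilon)$.

**Steady state.** Put $\rho_{jk}=(-i)^{j-k}r_{jk}$ with $r$ real and symmetric. The independent stationary equations of the chain are

$$\begin{aligned}&r_{23}=2r_{33},&&r_{12}=r_{22}+r_{33},&&r_{01}=2\beta r_{22}+2(1-\beta)r_{33},\\&2r_{03}=r_{02}-r_{13},&&2r_{02}=2r_{01}-r_{12}-r_{03},&&2r_{13}=r_{03}+r_{12}-2r_{23},\\&r_{12}=r_{03}+r_{11}-r_{22},&&4r_{23}=2r_{13}+r_{22}-r_{33},&&r_{00}-r_{11}=2r_{02}+4\beta r_{23}.\end{aligned}$$

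Their normalized solution is

$$r=\frac1{4(5+2\beta)(9+2\beta)}\begin{pmatrix}65+122\beta+16\beta^2&10+60\beta&48\beta-6&20\beta-6\\10+60\beta&77-14\beta&38+4\beta&6+8\beta\\48\beta-6&38+4\beta&33+2\beta&10+4\beta\\20\beta-6&6+8\beta&10+4\beta&5+2\beta\end{pmatrix}.$$

Up to relative corrections $O(\epsilon)$, we have $I_0=\eta\beta\kappa(r_{22}+r_{33})$ and, by Appendix C, $\langle A^\dagger A\rangle=\langle X^\dagger X\rangle=16\eta\beta r_{33}$. This proves Eq. (9).

**Delayed correlation.** Since $[\sigma_{03},H_g]=\kappa D/4$, the chain satisfies Eq. (15) with $X=4i\sqrt{\eta\beta}\,\sigma_{03}$. By Appendix B, $g_s^{(2)}(\tau)=q_3(\tau)/r_{33}$, where $q_j(\tau)$ is the total population of levels $j,\dots,3$ after starting in $|0\rangle$.

Decay never increases $q_j$. With $\Omega_j=\langle j|H_g|j-1\rangle$, the coherent current gives $\dot q_j\le2\Omega_j\sqrt{q_{j-1}q_j}$. Three integrations starting from $q_0=1$ yield

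$$\sqrt{q_3}\le\Omega_1\Omega_2\Omega_3\tau^3/6=(\kappa\tau)^3/192,$$

which proves Eq. (11).

## Appendix B: Proof of the general condition

**A moment identity.** Let $s$ be the annihilation operator of the filter cavity and $\mathcal L$ the generator in Eq. (1). The joint state $\varrho$ obeys the cascaded master equation [20,21]

$$\dot\varrho=\mathcal L\varrho-i\Delta[s^\dagger s,\varrho]+\kappa\Big(s\varrho s^\dagger-\tfrac12\{s^\dagger s,\varrho\}\Big)+\sqrt{\tfrac\kappa2}\,\big([s^\dagger,L\varrho]+[\varrho L^\dagger,s]\big).$$

In normally ordered moments, $A$ may be replaced by $\sqrt2s$. These moments are finite because $L$ is bounded. For any emitter operator $F$,

$$\begin{aligned}\frac d{dt}\langle A^{\dagger n}FA^l\rangle={}&\Big\langle A^{\dagger n}\Big[Q^\dagger F+FQ+\sum_kL_k^\dagger FL_k-(lz+nz^*)F\Big]A^l\Big\rangle\\&+l\sqrt\kappa\,\langle A^{\dagger n}FLA^{l-1}\rangle+n\sqrt\kappa\,\langle A^{\dagger(n-1)}L^\dagger FA^l\rangle.\end{aligned}\tag{B1}$$

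For a polynomial $O=\sum_lF_lA^l$ with emitter operators as coefficients, define

$$\|O\|^2=\langle O^\dagger O\rangle,\qquad\mathcal TO=OQ+\sum_l l\,F_l(\sqrt\kappa L-zA)A^{l-1}.$$

For two such polynomials, Eq. (B1) reads

$$\frac d{dt}\langle R^\dagger O\rangle=\langle R^\dagger\,\mathcal TO\rangle+\langle(\mathcal TR)^\dagger O\rangle+\sum_k\langle(RL_k)^\dagger OL_k\rangle. \tag{B2}$$

We call $O$ *null* if $\|O\|=0$ in the steady state, i.e., if $O\varrho^{1/2}=0$. Sums and left multiples of null polynomials are null.

For any emitter operator $X$, set

$$Z=A-X,\qquad E=\sqrt\kappa L-[X,Q]-zX.$$

Direct substitution gives

$$\mathcal TZ=(Q-z)Z+E. \tag{B3}$$

If $X$ commutes with all $L_k$, then Eq. (B2) and $Q+Q^\dagger+\sum_kL_k^\dagger L_k=0$ give

$$\frac d{dt}\|Z\|^2=-\kappa\|Z\|^2+2\,\mathrm{Re}\langle Z^\dagger E\rangle. \tag{B4}$$

**Sufficiency.** Under Eq. (15), $E=0$, so $Z$ is null in every steady state. Then $A^2=(A+X)Z$ is null, and so is every higher power of $A$.

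A count leaves the unnormalized state $X\varrho X^\dagger$. This state is also annihilated by $Z$, and by Eq. (B4) it remains so. Delayed intensity correlations of $A$ therefore equal those of $X$.

**Necessity.** We work on the support of the emitter's steady state. There, a null emitter operator is zero, and the only nonzero invariant subspace is the support itself.

Let $O$ be null. Equation (B2) with $R=O$ shows that every $OL_k$ is null. Taking $R=\mathcal TO$ then shows that $\mathcal TO$ is null.

Suppose now that $A^2$ is null. Since $\mathcal TA^2=(Q-2z)A^2+2\sqrt\kappa LA$, the polynomial $LA$ is null. Let $\mathcal J$ be the space of emitter operators $F$ for which $FA+G$ is null for some emitter operator $G$. It contains $L$, which is nonzero because $I>0$. It is closed under left multiplication by any emitter operator. It is also closed under right multiplication by $L_k$ and by $Q$, because $(FA+G)L_k$ and $\mathcal T(FA+G)$ have the leading coefficients $FL_k$ and $F(Q-z)$.

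The common kernel of $\mathcal J$ is thus an invariant subspace smaller than the support, so it is zero. For a basis $F_i$ of $\mathcal J$, the element $\sum_iF_i^\dagger F_i$ of $\mathcal J$ is then invertible. Hence $\mathcal J$ contains the identity, and $Z=A-X$ is null for some $X$. The emitter operators

$$[X,L_k]=L_kZ-ZL_k,\qquad E=\mathcal TZ-(Q-z)Z,\qquad X^2=A^2-(A+X)Z$$

are null and therefore zero. This proves Eq. (15). In the same way, $LX=LA-LZ=0$.

**A single transition.** Suppose that Eq. (15) holds with $L=c|a\rangle\langle e|+\alpha$. On the support, $L-\alpha$ and $X$ are nilpotent, so the trace of the first relation gives $\alpha=0$. Thus $L$ has rank one. Since $X\ne0$ and $X^2=0$, both $\ker X$ and $\operatorname{ran}X$ are nonzero proper subspaces, and all $L_k$ preserve them.

We now adapt the kernel-or-range argument known from Laffey's theorem on rank-one commutators [22]. Write the first relation as $XQ=(Q-z)X+\sqrt\kappa L$. If $L$ vanishes on $\ker X$, then $Q$ preserves $\ker X$. Otherwise there is $v\in\ker X$ with $0\ne\sqrt\kappa Lv=XQv$. The range of $L$ then lies in $\operatorname{ran}X$, so $Q$ preserves $\operatorname{ran}X$. Either case gives a nonzero proper invariant subspace, which is a contradiction.

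**Two levels.** In two dimensions, $X\neq0$ and $X^2=LX=XL=0$ force $L\propto X$. This is a single transition, so at least three levels are needed.

## Appendix C: Detection response of the six-level emitters

**Trimmed emitter.** Put $Y=-\frac{\sqrt\delta}2(D+2i\sigma_{03})$ and $X_0=\sigma_{03}+YU^\dagger$, so that $X=4c\sqrt{\delta/\kappa}\,X_0$.

The operator $X_0$ and all $L_k$ vanish on the span of $|0\rangle,|1\rangle,|2\rangle$ and take their values in that span. Any product of two of them is zero. This gives the last two relations in Eq. (15), as well as $LX=0$.

For the first relation, we use $Q=-iH_g-iW(U+U^\dagger)-\gamma P_e/2$ and $UY=0$ to obtain

$$[\sigma_{03},Q]=-\frac{i\kappa}4D-iW\sigma_{03}U^\dagger,\qquad[YU^\dagger,Q]=-iWY+\Big(iH_g-\frac\gamma2\Big)YU^\dagger.$$

Note that $W=\kappa/(2\sqrt\delta)$ and $\gamma-\kappa=\kappa/\delta$. In $[X_0,Q]+\kappa X_0/2$, the terms without $U^\dagger$ cancel:

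$$-\frac{i\kappa}4D+\frac\kappa2\sigma_{03}+\frac{i\kappa}4(D+2i\sigma_{03})=0.$$

The coefficient of $U^\dagger$ is

$$-iW\sigma_{03}-\frac\kappa{2\delta}Y+iH_gY=\frac\kappa{4\sqrt\delta}\Big[D-\frac{2i\delta}\kappa H_g(D+2i\sigma_{03})\Big]=\frac\kappa{4\sqrt\delta}\,M.$$

The last step uses $H_gD=\frac\kappa4(\sigma_{12}-\sigma_{03}-2\sigma_{23})$ and $H_g\sigma_{03}=\frac\kappa4\sigma_{13}$. Therefore $[X,Q]+\kappa X/2=\sqrt\kappa\,cMU^\dagger$, and Eq. (15) holds.

It remains to check that the flux is positive. The kernel of $L$ is the span of the four long-lived levels. If $I_0=0$, the support of the steady state would be a $Q$-invariant subspace of this kernel. The laser coupling forces its components along $|2\rangle$ and $|3\rangle$ to vanish, and $H_g$ then removes those along $|1\rangle$ and $|0\rangle$. This is impossible, so $I_0>0$. Since the filter transmission vanishes at no frequency, $I>0$, which completes the proof of Eq. (13).

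**Plain emitter.** Now $L=cDU^\dagger$ with $c^2=\eta\beta\gamma$. The operator $Q$ is unchanged, and we keep the $X$ of Eq. (12). It still commutes with all $L_k$, but now

$$E=-\sqrt\kappa\,c\,\delta KU^\dagger,\qquad P_eE=0.$$

As $\operatorname{tr}K^\dagger K=5/2$ and $I_0=c^2\langle P_e\rangle$, we have $\|E\|^2\le\frac52\kappa\delta^2I_0$. In the steady state, Eq. (B4) gives

$$\|Z\|^2\le\frac4{\kappa^2}\|E\|^2\le\frac{10\delta^2I_0}\kappa. \tag{C1}$$

In particular, $\|A\|=\|X\|[1+O(\epsilon)]$, as used in Appendix A.

Next take $R=O=P_eZ$ in Eq. (B2). With Eq. (B3) and $P_eL_k=P_eE=0$, this gives $(\gamma+\kappa)\|P_eZ\|^2=2W\,\mathrm{Im}\langle Z^\dagger UZ\rangle$. Hence

$$\|P_eZ\|\le\frac{2W}{\gamma+\kappa}\|Z\|. \tag{C2}$$

Finally, $R=O=A^2$ gives $\kappa\|A^2\|^2=2\sqrt\kappa\,\mathrm{Re}\langle A^{\dagger2}LA\rangle$. Since $LX=0$,

$$\|A^2\|\le\frac2{\sqrt\kappa}\|LZ\|. \tag{C3}$$

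Combining Eqs. (C1)–(C3) with $\|LZ\|=c\|P_eZ\|$ yields

$$\langle A^{\dagger2}A^2\rangle\le\frac{40\,\eta\beta\gamma\kappa I_0}{(\gamma-\kappa)(\gamma+\kappa)^2}.$$

This is the first inequality in Eq. (14). By Eq. (9), the resulting coefficient of $\epsilon^2$ is $5(9+2\beta)(19+2\beta)/[4(5+2\beta)]$, which is at most $42.75$ for $0<\beta\le1$.

**Imperfections.** For the effective chain, Eq. (C3) gives $\|A^2\|^2\le4\eta\beta\|Z\|^2$. To leading order, therefore,

$$g_s^{(2)}(0)\le(9+2\beta)\,\|Z\|^2/\|X\|^2.$$

For a mismatched filter, we rescale $X$ to the actual bandwidth and find $E=-\zeta X$. Equation (B4) then gives $\|Z\|\le2|\zeta|\,\|X\|/\kappa$ to leading order.

For $L_d=\sqrt{\gamma_d}\,\sigma_{33}$, we have $E=\gamma_dX/2$, $ZL_d=L_dZ-\sqrt{\gamma_d}X$ and $L_d^\dagger X=0$. Equation (B2) becomes

$$\kappa\|Z\|^2=\gamma_d\,\mathrm{Re}\langle Z^\dagger X\rangle+\gamma_d\|X\|^2,$$

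so $\|Z\|^2\simeq(\gamma_d/\kappa)\|X\|^2$. These two estimates give Eq. (19).

## Appendix D: Proof of the emission-rate limit

Let $A_1,A_2,A_3$ be the mode of Eq. (2) at three instants spaced by $(2\ln2)/\kappa$. After absorbing the detuning phases, $[A_j,A_k^\dagger]=2^{-|j-k|}$. The inverse of this matrix is

$$C=\frac13\begin{pmatrix}4&-2&0\\-2&5&-2\\0&-2&4\end{pmatrix}.$$

The dual operators $B_j=\sum_kC_{jk}A_k$ satisfy $[A_j,B_k^\dagger]=\delta_{jk}$ and $[B_j,B_k^\dagger]=C_{jk}$. On states written as polynomials in the $B_k^\dagger$ acting on the vacuum, $A_j$ is the derivative with respect to $B_j^\dagger$.

If $g_s^{(2)}(0)=0$, the reduced state of the three modes is supported in the common kernel of the $A_j^2$. This kernel is spanned by the monomials that contain each $B_j^\dagger$ at most once. We show that the quadratic form

$$\Phi=\langle\psi|\,10-5A_1^\dagger A_1-6A_2^\dagger A_2-5A_3^\dagger A_3\,|\psi\rangle$$

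is nonnegative on it. The form conserves photon number, and by Wick's theorem the overlaps of monomials are permanents of submatrices of $C$. The vacuum sector is immediate.

For one photon, $|\psi\rangle=\sum_jv_jB_j^\dagger|\text{vac}\rangle$ gives

$$\Phi=\tfrac13|5v_1-4v_2|^2+\tfrac13|5v_3-4v_2|^2\ge0.$$

For two photons, $|\psi\rangle=(v_1B_2^\dagger B_3^\dagger+v_2B_1^\dagger B_3^\dagger+v_3B_1^\dagger B_2^\dagger)|\text{vac}\rangle$ gives the matrix

$$\frac{10}9\begin{pmatrix}24&-8&4\\-8&16&-8\\4&-8&24\end{pmatrix}-\frac13\begin{pmatrix}49&-10&0\\-10&40&-10\\0&-10&49\end{pmatrix}=\frac19\begin{pmatrix}93&-50&40\\-50&40&-50\\40&-50&93\end{pmatrix}.$$

The integer matrix on the right has leading minors $93$, $1220$ and $16960$, so it is positive definite.

For three photons, $|\psi\rangle=B_1^\dagger B_2^\dagger B_3^\dagger|\text{vac}\rangle$ has squared norm $112/27$, and $\Phi=1120/27-336/9>0$.

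By stationarity, the three modes have the same mean occupation. Hence $16\langle A^\dagger A\rangle\le10$, which is Eq. (17).

## Appendix E: Purity and flux of the Λ emitter

Reference [8] reduces its emitter to two levels with lowering operator $\sigma$ and $H=\Omega_r(\sigma+\sigma^\dagger)$. The collected decay is $L=\sqrt{\gamma_2^*}\,\sigma$ and the dephasing operator is $\sqrt{\gamma_1^*}\,\sigma^\dagger\sigma$, where $\gamma_1^*/\gamma_2^*=\gamma_1/\gamma_2$. The population of the upper level is

$$p=\frac{4\Omega_r^2}{\gamma_2^*(\gamma_1^*+\gamma_2^*)+8\Omega_r^2}.$$

The single-photon regime is $\kappa\gg\gamma_1^*,\gamma_2^*,\Omega_r$. Put $x=2\sqrt{\gamma_2^*/\kappa}$ and $w=2\Omega_r/\kappa$. Solving Eq. (B1) successively, and keeping the leading order of each moment, gives

$$\begin{aligned}&\langle\sigma^\dagger A\rangle=xp,&&\langle A^\dagger A\rangle=x^2p,\\&\langle\sigma^\dagger\sigma A\rangle=-iwxp,&&\langle A^\dagger\sigma A\rangle=\langle\sigma^\dagger A^2\rangle=-iwx^2p,\\&\langle A^\dagger\sigma^\dagger\sigma A\rangle=w^2x^2p,&&\langle A^\dagger A^2\rangle=-iwx^3p,\\&\langle A^\dagger\sigma^\dagger A^2\rangle=w^2x^3p,&&\langle A^{\dagger2}A^2\rangle=w^2x^4p.\end{aligned}$$

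Thus $I\simeq\gamma_2^*p$ and

$$g_s^{(2)}(0)\simeq\frac{w^2}p=\frac{1+\gamma_1/\gamma_2}{p^2(1-2p)}\Big(\frac I\kappa\Big)^2.$$

The denominator has its maximum $1/27$ at $p=1/3$, which gives Eq. (18).

## Appendix F: Other emitters

**Three-level ladder.** For Eq. (16), $Q=-iH-\frac\kappa2(\sigma_{11}+\sigma_{22})$ and $[\sigma_{02},H]=\Omega(\sigma_{01}-\sigma_{12})$, from which Eq. (15) follows. With $u=2\Omega/\kappa$ and the phase convention of Appendix A, substitution into Eq. (1) verifies the steady state

$$r=\frac1{3u^2+6+u^{-2}}\begin{pmatrix}u^2+5+u^{-2}&u+u^{-1}&1\\u+u^{-1}&1+u^2&u\\1&u&u^2\end{pmatrix}.$$

It is unique by the argument of Appendix A, since $L^2\propto\sigma_{02}$. The flux $I=\kappa/(3u^2+6+u^{-2})$ takes its maximum $\kappa/(6+2\sqrt3)$ at $u^4=1/3$.

**Several filters.** Let $z_j=\kappa_j/2+i\Delta_j$ for $j=1,\dots,n$. Take a chain $|0\rangle,\dots,|2n+1\rangle$ whose Hamiltonian $H$ couples each pair of neighbors. Let $P$ project on its upper $n+1$ levels, fix a rate $\Gamma>0$, and set $Q=-iH-\Gamma P/2$. With the commuting maps $\mathcal S_jF=[F,Q]+z_jF$, define

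$$L=c\,\Big(\prod_i\mathcal S_i\Big)\sigma_{0,2n+1},\qquad X_j=c\sqrt{\kappa_j}\,\Big(\prod_{i\ne j}\mathcal S_i\Big)\sigma_{0,2n+1}.$$

Each commutator shifts an index by at most one. These operators therefore map the upper half of the chain to the lower half and vanish on the lower half.

Choose $c\neq0$ so small that $\Gamma P-L^\dagger L$ is positive definite on the upper half. Besides $L$, include the decay operators $|0\rangle\langle k|(\Gamma P-L^\dagger L)^{1/2}$ for all upper levels $k$. Together they reproduce the chosen $Q$. Every product of two of these operators vanishes, and $\mathcal S_jX_j=\sqrt{\kappa_j}L$. Thus Eq. (15) holds for each filter.

As in Appendix A, every nonzero invariant subspace contains $|0\rangle$ and hence the whole chain, so the steady state has full rank. Since $\langle n|L|2n+1\rangle=c(-1)^n\langle n|Q^n|0\rangle\ne0$, the flux is positive.
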